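\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sym}{\mathrm{sym}}

\title{The Refined Laser Method from a Single Random Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The laser method bounds the value of a partitioned tensor in terms of the values of its parts. Alman and Vassilevska Williams refined it by replacing its penalty factor with the square root of that factor. Their proof hashes into a progression-free set modulo a prime, prunes the result greedily, and then runs a second random experiment, which supplies the square root. We give a short proof of their full theorem that uses one random integer matrix, one union bound, and the pigeonhole principle. The square root comes from the fact that three distinct points on a sphere are never collinear.
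\end{abstract}

\section{Introduction}

The exponent $\omega$ of matrix multiplication is the infimum of those $w$ for which $O(n^w)$ field operations suffice to multiply two $n\times n$ matrices. For almost forty years, the best upper bounds on $\omega$ came from Strassen's laser method~\cite{Str87}, in the form given to it by Coppersmith and Winograd~\cite{CW90}.

The method takes a tensor $T$ cut into parts $T_{ijk}$ and a probability distribution $\alpha$ on the parts, and returns a lower bound on the \emph{value} $V_\tau(T)$. The main theorem of Alman and Vassilevska Williams~\cite[Theorem~4.1]{AV} is the bound
\[
V_\tau(T)\ \ge\ \alpha_{V_\tau}\cdot\alpha_B\cdot\sqrt{\frac{\alpha_N}{\max_{\beta\in D_\alpha}\beta_N}},
\]
whose notation we recall in Section~\ref{sec:laser}. The fraction is at most $1$, and it appeared in earlier analyses~\cite{V12,LG14} without the square root.

In this paper we give a simpler proof of this theorem, under the same hypotheses and over every field. The only outside result we use is the usual estimate for multinomial coefficients. The bound $\omega<2.37286$ was obtained in~\cite{AV} by evaluating the theorem on a computer. That calculation depends only on the statement of the theorem, and we do not repeat it.

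\subsection{The Laser Method and Our Simplification}

After taking a large symmetrized power of $T$, one faces a combinatorial problem. There are three families of $N$ blocks of variables. Each block lies in $\Delta$ nonzero block triples, and $d$ of these are \emph{good}, meaning that they follow the distribution $\alpha$. We must discard blocks until only disjoint good triples remain, and we want many of them.

Linear hashing with a range of size $M$ retains about $Nd/M$ good triples. The classical choice is $M\approx\Delta$, so that a typical surviving triple meets no other. This yields about $Nd/\Delta$ triples. Alman and Vassilevska Williams take $M\approx d$, which only separates the good triples from one another. They then remove the other triples by random subsampling~\cite[Theorem~3.1]{AV}, and end with about $N\sqrt{d/\Delta}$.

We observe that hashing with $M\approx\sqrt{d\Delta}$ does the whole job. A good triple does not have to be separated from every triple that it meets. It only has to be separated from
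\begin{itemize}
\item the at most $3d$ other good triples that it meets, and
\item the $O(d\Delta)$ good triples that are disjoint from it but joined to it by a third triple.
\end{itemize}
A collision of the first kind has probability at most $1/M$. A collision of the second kind forces three distinct blocks of one family to have the same hash value. The index vectors of these blocks are permutations of each other, so they lie on a sphere and are not collinear. The collision therefore imposes two independent linear conditions, and has probability at most $1/M^2$. The total is $O(d/M+d\Delta/M^2)$, which explains the choice of $M$.

We also hash into $\mathbb Z^t$ instead of a prime field. We can then apply Behrend's pigeonhole argument~\cite{Beh46} to the hash values themselves, and no progression-free set has to be constructed or quoted.

These two changes remove the subsampling theorem of~\cite{AV} and the greedy pruning that prepares for it. They also remove the three-variable expectation argument and power mean lemma that link the two random stages, and the appeal to Salem--Spencer sets. All of this is replaced by Theorem~\ref{thm:diag}, whose proof takes less than a page.

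\subsection{Other Related Work}

\paragraph*{Sources of the Ingredients}
The outline of fixing marginals, hashing linearly and deleting collisions is that of Coppersmith and Winograd~\cite{CW90}, and the block counting in Section~\ref{sec:laser} follows~\cite{AV}. Excluding midpoints by passing to a popular sphere is Behrend's idea~\cite{Beh46}. Selecting triples by an additional linear equation goes back to Strassen~\cite{Str87}; Li~\cite[Appendix~A]{Li26} explains how this relates to progression-free sets. Bounding collision probabilities through linear independence is also familiar, from work on multicolored sum-free sets and higher-order tensors~\cite{KSS,CVZ,LS}.

What appears to be new is that the collisions of the second kind always have rank two, and that this alone gives the refined bound. We know of no earlier proof of the bound other than the one in~\cite{AV}. The later summary in~\cite{VXXZ} likewise attributes the gain to subsampling, in contrast with enlarging the hash range.

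\paragraph*{Subsequent Bounds on $\omega$}
Asymmetric versions of the laser method~\cite{DWZ,VXXZ} led to $\omega<2.371177$~\cite{Dup26}. More recently, OpenAI~\cite{OAI26} proved $\omega\le 9/4$ over $\mathbb C$. See~\cite{Li26,DLSW26} for short expositions, the second of which treats every field. These results supersede the numerical bound of~\cite{AV}. Their key inequality concerns sums whose summands are disjoint in two of the three variable sets. In the theorem proved here, the parts may overlap in all three.

\section{Preliminaries}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $\|\cdot\|$ for the Euclidean norm. For a probability vector $p$, let $h(p):=\prod_i p_i^{-p_i}$, where $0^0=1$. The \emph{type} of a word is its vector of relative letter frequencies. Over a fixed alphabet of size $s$, words of length $n$ have at most $(n+1)^s$ types, and each such type $p$ satisfies
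\begin{equation}\label{eq:types}
(n+1)^{-s}\,h(p)^n\ \le\ \#\{\text{words of length $n$ and type $p$}\}\ \le\ h(p)^n ;
\end{equation}
see~\cite[Section~11.1]{CT}.

\subsection{Tensors, Restrictions, and Value}

A \emph{tensor} over finite variable sets $X,Y,Z$ is a trilinear form in these variables, with coefficients in a fixed field. We use $\oplus$ for the direct sum and $\otimes$ for the Kronecker product. The matrix multiplication tensor is $\langle a,b,c\rangle=\sum_{i\in[a],j\in[b],k\in[c]}x_{ij}y_{jk}z_{ki}$. A \emph{restriction} is a linear substitution within each of the three variable sets. A \emph{zeroing out} is the special case that sets some variables to $0$. We write $T^r$ for $T$ regarded as a tensor over $Y,Z,X$, and put $T^{\sym}:=T\otimes T^r\otimes T^{rr}$.

Fix $\tau\in[2/3,1]$. Call $\sum_i(a_ib_ic_i)^\tau$ the \emph{weight} of the direct sum $\bigoplus_i\langle a_i,b_i,c_i\rangle$. Weights add under $\oplus$ and multiply under $\otimes$. The \emph{value} $V_\tau(T)$ is the supremum of $w^{1/(3n)}$ over all $n\ge1$ and all $w$ such that $(T^{\sym})^{\otimes n}$ restricts to a sum of weight $w$. We need one standard property of it.

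\begin{lemma}\label{lem:value}
Let $T_1,\dots,T_s$ be nonzero tensors. If $(T^{\sym})^{\otimes n}$ restricts to a direct sum of $K$ copies of $\bigotimes_i(T_i^{\sym})^{\otimes n_i}$, then $V_\tau(T)^{3n}\ge K\prod_iV_\tau(T_i)^{3n_i}$.
\end{lemma}

\begin{proof}
Take $0<v_i<V_\tau(T_i)$. Some power $(T_i^{\sym})^{\otimes m}$ restricts to a sum of weight at least $v_i^{3m}$, and by passing to a common multiple we may use the same $m$ for all $i$. Then $(T^{\sym})^{\otimes nm}$ restricts to a sum of weight at least $(K\prod_iv_i^{3n_i})^m$. Now let $v_i\to V_\tau(T_i)$.
\end{proof}

\section{Diagonalizing with a Single Random Matrix}

Let $E\subseteq A\times B\times C$ be a set of triples. We regard $A$, $B$ and $C$ as three separate classes of \emph{vertices}. The \emph{degree} of a vertex in a set of triples is the number of those triples that contain it. We write $e=(a,b,c)$, $e'=(a',b',c')$, $e_1=(a_1,b_1,c_1)$, and so on.

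Call $F\subseteq E$ a \emph{diagonal of $E$} if, for all $e_1,e_2,e_3\in F$,
\[
(a_1,b_2,c_3)\in E\quad\Longrightarrow\quad e_1=e_2=e_3 .
\]
Thus the vertices used by $F$ span no triples of $E$ except those of $F$. The triples of $F$ are also disjoint: if $e,e'\in F$ have $a=a'$, say, then taking $(e_1,e_2,e_3)=(e',e,e)$ shows that $e=e'$.

\begin{theorem}\label{thm:diag}
Fix a positive integer $\kappa$. Let $m\ge2$ and $A,B,C\subseteq[\kappa]^m$, where all vectors in $C$ have the same norm. Let $\emptyset\ne G\subseteq E\subseteq A\times B\times C$, where all triples in $E$ have the same sum $a+b+c$. Let $d$ and $\Delta$ be the maximum degrees of $G$ and $E$, respectively. Then $E$ has a diagonal $F\subseteq G$ with
\[
|F|\ \ge\ \frac{|G|}{\sqrt{d\Delta}}\cdot2^{-O(\sqrt m\log m)},
\]
where the implied constant depends only on $\kappa$.
\end{theorem}

\begin{proof}
Two vertices of a triple in $E$ determine the third, so $1\le d\le\Delta\le\kappa^m$. Put
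\[
M:=8\sqrt{d\Delta},\qquad t:=\lceil\sqrt m\,\rceil,\qquad q:=\lceil M^{1/t}\rceil ,
\]
and let $L$ be a uniformly random $t\times m$ matrix with entries in $[q]$. A system of $s$ independent linear equations has at most $q^{m-s}$ solutions in $[q]^m$, since $m-s$ of the coordinates determine the rest. Applying this to each row of $L$ gives
\begin{equation}\label{eq:rank}
\Pr[Lv_1=\dots=Lv_s=0]\ \le\ q^{-ts}\ \le\ M^{-s}
\qquad\text{for linearly independent }v_1,\dots,v_s\in\mathbb R^m .
\end{equation}

\emph{The union bound.} For distinct $e,e'\in G$, say that $e'$ \emph{spoils} $e$ if $La=La'$ and $Lb=Lb'$, and moreover either
\begin{enumerate}
\item[(i)] $e$ and $e'$ share a vertex, or
\item[(ii)] they share no vertex, and $(a,b',c'')\in E$ for some $c''\in C$.
\end{enumerate}
Conditions (i) and (ii) do not depend on $L$. Fix $e\in G$.

At most $3d$ triples $e'$ satisfy (i). For each of them $a-a'$ or $b-b'$ is nonzero, so by~\eqref{eq:rank} it spoils $e$ with probability at most $1/M$.

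At most $\Delta d$ triples $e'$ satisfy (ii): choose a triple of $E$ through $a$, and then a triple of $G$ through its second vertex. For each of them, comparing sums gives
\[
c''-c=b-b'\ne0,\qquad c''-c'=a'-a\ne0 .
\]
Also $c\ne c'$. So $c,c',c''$ are three distinct points on a sphere, and they are not collinear. Hence $a-a'$ and $b-b'$ are linearly independent, and by~\eqref{eq:rank} the triple $e'$ spoils $e$ with probability at most $1/M^2$.

Altogether, $e$ is spoiled with probability at most
\[
\frac{3d}{M}+\frac{\Delta d}{M^2}\ \le\ \frac38+\frac1{64}\ <\ \frac12 .
\]
Fix an $L$ that leaves at least half of $G$ unspoiled.

\smallskip
\emph{The pigeonhole.} Give each unspoiled $e\in G$ the label $(La-Lb,\ \|La\|^2)$, and let $F$ consist of the unspoiled triples with the most common label. The entries of $La$ and $Lb$ lie in $[\kappa mq]$. Since $q\le2M^{1/t}$ and $M\le8\kappa^m$, the number of labels is at most
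\[
(2\kappa mq)^t\cdot t(\kappa mq)^2\ \le\ t\,(4\kappa m)^{t+2}\,M^{1+2/t}\ \le\ M\cdot2^{O(\sqrt m\log m)} .
\]
So $F$ has the required size.

To see that $F$ is a diagonal, let $e_1,e_2,e_3\in F$ with $(a_1,b_2,c_3)\in E$. Then $a_1+b_2=a_3+b_3$. Since $La_i-Lb_i$ does not depend on $i$, applying $L$ gives $La_1+La_2=2La_3$. The three vectors $La_i$ have equal norms, so
\[
\|La_1-La_2\|^2=2\|La_1\|^2+2\|La_2\|^2-4\|La_3\|^2=0 .
\]
Thus $La_1=La_2=La_3$, and so $Lb_1=Lb_2=Lb_3$. If $e_2\ne e_1$, then $e_2$ would spoil $e_1$ through (i) or (ii). Hence $e_2=e_1$, which forces $c_3=c_1$. If $e_3\ne e_1$, then $e_3$ would now spoil $e_1$ through (i). Hence $e_1=e_2=e_3$.
\end{proof}

\section{Refined Laser Method}\label{sec:laser}

We use the definitions of~\cite[Section~4]{AV}. Let $T$ be a tensor whose variable sets are partitioned as $X=\bigcup_{i\in[k_X]}X_i$, $Y=\bigcup_{j\in[k_Y]}Y_j$ and $Z=\bigcup_{k\in[k_Z]}Z_k$. Let $T_{ijk}$ be the part of $T$ on $X_i,Y_j,Z_k$, and let $S:=\{(i,j,k):T_{ijk}\ne0\}$. The tensor is \emph{$P$-partitioned} if $i+j+k=P$ throughout $S$.

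Let $D$ be the set of probability distributions on $S$. For $\alpha\in D$, denote its marginals by $\alpha_X,\alpha_Y,\alpha_Z$, and let $D_\alpha$ be the set of $\beta\in D$ with these same marginals. Put
\[
\alpha_B:=\bigl(h(\alpha_X)\,h(\alpha_Y)\,h(\alpha_Z)\bigr)^{1/3},\qquad
\alpha_N:=h(\alpha),\qquad
\alpha_{V_\tau}:=\prod_{(i,j,k)\in S}V_\tau(T_{ijk})^{\alpha_{ijk}} .
\]

\begin{theorem}[Refined Laser Method, {\cite[Theorem~4.1]{AV}}]\label{thm:main}
If $T$ is $P$-partitioned, $\alpha\in D$ and $\tau\in[2/3,1]$, then
\[
V_\tau(T)\ \ge\ \alpha_{V_\tau}\cdot\alpha_B\cdot\sqrt{\frac{\alpha_N}{\max_{\beta\in D_\alpha}\beta_N}} .
\]
\end{theorem}

\subsection{Proof Plan}

Step~1 describes the blocks of $(T^{\sym})^{\otimes n}$ in the language of Theorem~\ref{thm:diag}, and Step~2 applies that theorem. In these two steps $\alpha$ is rational, and $n$ tends to infinity through multiples of a common denominator of its entries. Step~3 passes to general $\alpha$.

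\subsection{Step 1: Fixing the marginals}

Write $(T^{\sym})^{\otimes n}$ as $T^{\otimes n}\otimes(T^r)^{\otimes n}\otimes(T^{rr})^{\otimes n}$. The partitions of $X,Y,Z$ divide each of its three variable sets into \emph{blocks}, indexed by words of length $3n$. Let $\mathcal I,\mathcal J,\mathcal K$ be the sets of words of length $n$ with types $\alpha_X,\alpha_Y,\alpha_Z$. In the three variable sets, zero out all blocks except those indexed by
\[
A:=\mathcal I\times\mathcal J\times\mathcal K,\qquad
B:=\mathcal J\times\mathcal K\times\mathcal I,\qquad
C:=\mathcal K\times\mathcal I\times\mathcal J,
\]
respectively. The blocks $a=(I,J',K'')$, $b=(J,K',I'')$ and $c=(K,I',J'')$ carry the subtensor
\[
\bigotimes_{\ell=1}^n\ T_{I_\ell J_\ell K_\ell}\otimes(T_{I'_\ell J'_\ell K'_\ell})^r\otimes(T_{I''_\ell J''_\ell K''_\ell})^{rr}.
\]
Let $E\subseteq A\times B\times C$ be the set of triples for which this subtensor is nonzero. An element of $E$ is the same as a choice of three words $(I,J,K)$, $(I',J',K')$, $(I'',J'',K'')$ in $S^n$, each with type in $D_\alpha$. Let $G\subseteq E$ consist of the choices in which all three words have type $\alpha$. Up to renaming variables, every triple in $G$ carries the tensor
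\[
Q:=\bigotimes_{(i,j,k)\in S}(T_{ijk}^{\sym})^{\otimes\alpha_{ijk}n}.
\]

\subsection{Step 2: Counting and diagonalizing}

Put $N:=|A|=|B|=|C|$ and $\mu:=\max_{\beta\in D_\alpha}\beta_N$. By~\eqref{eq:types}, and because there are only polynomially many types,
\[
N\ge\alpha_B^{3n}\,2^{-o(n)},\qquad |G|\ge\alpha_N^{3n}\,2^{-o(n)},\qquad |E|\le\mu^{3n}\,2^{o(n)} .
\]
Every triple in $E$ has sum $(P,\dots,P)$. Permuting coordinates within each of the three segments of length $n$ preserves $E$ and $G$, and acts transitively on each of $A$, $B$ and $C$. Hence all vectors in $C$ have the same norm, and every vertex has degree $d=|G|/N$ in $G$ and degree $\Delta=|E|/N$ in $E$.

Theorem~\ref{thm:diag}, with $m=3n$ and $\kappa=\max\{k_X,k_Y,k_Z\}$, now gives a diagonal $F\subseteq G$ of $E$ with
\[
|F|\ \ge\ N\sqrt{|G|/|E|}\cdot2^{-o(n)}\ \ge\ \Bigl(\alpha_B\sqrt{\alpha_N/\mu}\Bigr)^{3n}\,2^{-o(n)} .
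\]
Zero out every block that $F$ does not use. What remains is a direct sum of $|F|$ copies of $Q$, so Lemma~\ref{lem:value} gives $V_\tau(T)^{3n}\ge|F|\cdot\alpha_{V_\tau}^{3n}$. Taking $3n$-th roots and letting $n\to\infty$ proves the theorem for rational $\alpha$.

\subsection{Step 3: Passing to arbitrary distributions}

Given any $\alpha\in D$, choose rational $\alpha^{(\ell)}\in D$ tending to $\alpha$, and let $\beta^{(\ell)}$ maximize $h$ on $D_{\alpha^{(\ell)}}$. Since $D$ is compact, we may assume that $\beta^{(\ell)}$ tends to some $\gamma\in D$. Marginals are continuous, so $\gamma\in D_\alpha$. Taking the limit of the bounds already proved for the $\alpha^{(\ell)}$, we obtain
\[
V_\tau(T)\ \ge\ \alpha_{V_\tau}\cdot\alpha_B\cdot\sqrt{\frac{\alpha_N}{\gamma_N}}
\ \ge\ \alpha_{V_\tau}\cdot\alpha_B\cdot\sqrt{\frac{\alpha_N}{\max_{\beta\in D_\alpha}\beta_N}} .
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

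\end{document}
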